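\documentclass[notitlepage,amsmath,amssymb,aps]{revtex4-1}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Precision and Dissipation in a Clock with One Degree of Freedom\\Extended Discussion on ``Time and Thermodynamics''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In ``Time and Thermodynamics'', Chatterjee and Iannacchione use the Maupertuis action to argue that the period of a cycle and a non-equilibrium time-scale are related through an efficiency. In this letter we prove a relation of this kind for a mechanical clock with one degree of freedom in a heat bath. As the second time-scale we take the time after which the clock is wrong by one period. For an everywhere positive driving force and low temperature, the ratio of the two is $\eta\Sigma/2$, where $\Sigma$ is the entropy produced per turn and $\eta$ is an explicit functional of the orbit. The thermodynamic uncertainty relation would require $\eta\le1$. We show that this holds for all such forces if and only if the damping is uniform. We bound $\eta$ by the contrast of the damping and construct smooth clocks with arbitrarily large $\eta$. If part of the track is frictionless, the ratio of the time-scales can be made arbitrarily large at any prescribed temperature, period and $\Sigma>0$. These violations need no second degree of freedom and no velocity-dependent drive or readout.
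\end{abstract}

\maketitle

A clock distinguishes past from future by turning one way, and in a heat bath it can keep doing so only by producing entropy. How much accuracy this entropy buys is a separate question. Lucia and Grisolia proposed $S/\dot S$, the entropy divided by its rate of production, as a thermodynamic unit of time~\cite{lucia}. Chatterjee and Iannacchione, building on the action-based thermodynamics of Ref.~\cite{garcia}, argued that this time equals the period of a reversible cycle divided by a non-equilibrium efficiency~\cite{source}. Their argument does not compute the efficiency from the dynamics, and $S/\dot S$ changes with the additive constant of the entropy. We keep their question but use a time-scale that can be measured. Let $t_n$ be the time of the $n$th tick, and let $(t_n-n\bar\tau)/\sqrt n$ tend to a centred Gaussian of variance $\varsigma^2$. The clock is wrong by one period after $\mathcal N=\bar\tau^2/\varsigma^2$ ticks~\cite{erker}, that is, after the time $\tau_{neq}=\mathcal N\bar\tau$. Equivalently, $1/\mathcal N$ is the long-time Fano factor of the tick count.

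The benchmark for this time-scale is the thermodynamic uncertainty relation~\cite{barato,gingrich}. With $k_B=1$ and an entropy $\Sigma$ produced per tick, it reads
\begin{equation}
\frac{\tau_{neq}}{\bar\tau}=\mathcal N\le\frac{\Sigma}{2}.
\label{tur}
\end{equation}
It is a theorem for jump processes and overdamped motion, where it also limits the coherence of weakly noisy cycles~\cite{coherence}. The bounds known with inertia involve further kinetic or response quantities~\cite{kinetic,lee,vu}. Equation~\ref{tur} itself was conjectured for inertial motion on numerical evidence~\cite{fischer}, and Pietzonka disproved it by coupling a counter to a pendulum~\cite{pietzonka}. Later violations in circuits and engines also use several degrees of freedom~\cite{several}, and a quantum clock can reach a precision exponential in $\Sigma$~\cite{meier}. For a single coordinate, Vu \emph{et al.}\ obtain an exponential violation with a velocity-dependent readout~\cite{vu}, and Izumida obtains a violation with a velocity-dependent drive and a phase-space readout~\cite{izumida}. The simplest inertial clock has one coordinate, a force that depends only on position, and a reading given by its number of turns. Apart from free diffusion, we know of neither a proof of Equation~\ref{tur} nor a counterexample for this clock. We give both, and show that the damping profile decides between them.

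Consider a particle of unit mass on a ring of length $\ell$, in a bath at temperature $T$,
\begin{equation}
\dd q=p\,\dd t,\qquad \dd p=[f(q)-\gamma(q)p]\,\dd t+\sqrt{2\gamma(q)T}\,\dd B,
\label{langevin}
\end{equation}
where $B$ is a Brownian motion. A mechanism with angle $\phi$, moment of inertia $m(\phi)$ and friction coefficient $\Gamma(\phi)$ takes this form with $\dd q=\sqrt m\,\dd\phi$ and $\gamma=\Gamma/m$. Until stated otherwise, $f$ and $\gamma$ are smooth, $\ell$-periodic and strictly positive. The tilted potential then has no wells, as for a Josephson junction above its critical current. The tick $t_n$ is the first time at which $q=n\ell$. Each turn converts the work $W=\oint f\,\dd q$ into heat, so $\Sigma=W/T$.

At $T=0$ a forward trajectory obeys $\dd p/\dd q=f/p-\gamma$. This equation leaves the interval $[\min f/\gamma,\max f/\gamma]$ invariant, and its right-hand side decreases with $p$. It therefore has a unique positive periodic solution $P(q)$. With a prime for $\dd/\dd q$, we have
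\begin{equation}
f=P(P'+\gamma),\qquad \theta(q)=\int_0^q\frac{\dd q}{P},\qquad \tau=\theta(\ell),\qquad W=\oint\gamma P\,\dd q=\tau\langle\gamma P^2\rangle .
\label{orbit}
\end{equation}
Here $\theta$ is the time along the orbit, $\tau$ is the mechanical period, and brackets denote the average over one period of $\theta$. For uniform damping $W=\gamma\mathcal S_0$, where $\mathcal S_0=\oint P\,\dd q$ is the Maupertuis action. We also need the periodic solution of
\begin{equation}
\gamma Z-\frac{\dd Z}{\dd\theta}=\frac1{P^2},\qquad\text{namely}\qquad Z(\theta)=\int_\theta^\infty\frac{\dd\theta_1}{P(\theta_1)^2}\exp\Big(-\int_\theta^{\theta_1}\gamma\,\dd\theta_2\Big)>0 .
\label{Z}
\end{equation}
This is the time the clock gains per unit of energy supplied at $\theta$, a phase response in the usual sense~\cite{kuramoto}.

Now put $\varepsilon=\sqrt T$ and $p=P(q)+\varepsilon\xi$. Without approximation, Equation~\ref{langevin} becomes
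\begin{equation}
\dd\theta=\Big(1+\frac{\varepsilon\xi}{P}\Big)\dd t,\qquad \dd\xi=-\alpha\xi\,\dd t+\sqrt{2\gamma}\,\dd B,\qquad \alpha=\gamma+P'=\frac fP>0 .
\label{exact}
\end{equation}
Equation~\ref{Z} is equivalent to $\alpha PZ-P(PZ)'=1/P$. It\^o's formula for $\theta+\varepsilon PZ\xi$, started at $q=0$, therefore gives the identity
\begin{equation}
t_n-n\tau=\varepsilon\big[PZ\xi\big]_0^{t_n}-\varepsilon\int_0^{t_n}PZ\sqrt{2\gamma}\,\dd B-\varepsilon^2\int_0^{t_n}(PZ)'\,\xi^2\,\dd t .
\label{identity}
\end{equation}
Formal phase reduction would drop the last term. In the steady state, however, $n\to\infty$ comes before $T\to0$, and rare long interruptions could dominate the variance. We exclude this by showing that the Markov chain $\xi_n=\xi(t_n)$ forgets its past at a rate independent of $T$. In the next three paragraphs $\varepsilon$ is small, and all constants depend only on $f$ and $\gamma$.

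Let $\alpha_0=\min\alpha$, $\beta=\alpha_0/(4\max\gamma)$ and $V(\xi)=e^{\beta\xi^2}$. For $|c|\le2\alpha_0$, the generator $\mathcal L$ of Equation~\ref{exact} satisfies
\begin{equation}
\frac{\mathcal L(e^{c\theta}V)}{e^{c\theta}V}=c+\frac{c\varepsilon\xi}{P}+2\beta\gamma-(2\beta\alpha-4\beta^2\gamma)\xi^2\le c+\alpha_0-\frac{\alpha_0\beta}{2}\xi^2 .
\label{generator}
\end{equation}
Write $I_n=\int_{t_{n-1}}^{t_n}(1+\xi^2)\,\dd t$ and $c_0=\min(\alpha_0,\alpha_0\beta/2)$. The choice $c=-2\alpha_0$ shows that $e^{-2\alpha_0\theta}V\exp[c_0\int_0^t(1+\xi^2)\dd t]$ is a positive supermartingale. Since $\theta\le\tau$ up to the first tick,
\begin{equation}
\E_{\xi_0}e^{c_0I_1}\le e^{2\alpha_0\tau}V(\xi_0),\qquad\text{and hence}\qquad \E_{\xi_0}t_1\le\E_{\xi_0}I_1\le C(1+\xi_0^2).
\label{moment}
\end{equation}
The choice $c=\alpha_0$ gives $\mathcal L(e^{\alpha_0\theta}V)\le C$ for $\theta\le\tau$. Dynkin's formula and Equation~\ref{moment} then yield, for some $\lambda<1$,
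\begin{equation}
\E_{\xi_0}V(\xi_1)\le e^{-\alpha_0\tau}\big[V(\xi_0)+C\,\E_{\xi_0}t_1\big]\le\lambda V(\xi_0)+C_1 .
\label{drift}
\end{equation}

Next, run two independent clocks from values $\xi_0<\tilde\xi_0$ in a fixed bounded interval. As $\varepsilon\to0$, the solution of Equation~\ref{exact} converges in probability to its solution at $\varepsilon=0$, uniformly over such initial values and over bounded times. In that limit $\theta=t$, and $\xi_1$ is Gaussian with bounded mean and a fixed positive variance. So with probability at least some $\nu>0$, independent of $\varepsilon$, both clocks keep $p>0$ for the whole turn and finish with $\xi_1>\tilde\xi_1$. Their phase-space curves are then graphs over $q$ that intersect. Consider the event that the two curves, each followed until $p$ first vanishes, meet before $q=\ell$, and take the meeting point of smallest $q$. Given the path of either clock, the arrival of the other at this point is a stopping time. By the strong Markov property, $\xi_1$ and $\tilde\xi_1$ have the same distribution on this event. The two transition probabilities thus share a mass of at least $\nu$.

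We now use two standard theorems. The first is Harris' theorem~\cite{harris}. It states that Equation~\ref{drift}, together with such an overlap on a sufficiently large sublevel set of $V$, implies a unique stationary law $\pi$ with $\pi(V)\le C_1/(1-\lambda)$, and that $|\E_{\xi_0}g(\xi_k)-\pi(g)|\le Cr^kV(\xi_0)$ whenever $|g|\le V$. The required level depends only on $\lambda$ and $C_1$, and $C$ and $r<1$ depend only on these and $\nu$. Start the chain in $\pi$, and let $Y_k$ be a fixed functional of the $k$th turn with $|Y_k|\le CI_k$. Then $\E(Y_k|\xi_0)-\E Y_k$ decays geometrically in $L^1$. It is bounded in $L^4$ by Equation~\ref{moment}, so by interpolation it decays geometrically in $L^2$, uniformly in $\varepsilon$. The second theorem states that a centred, square-integrable, stationary ergodic sequence whose conditional expectations given the past have summable $L^2$ norms obeys the functional central limit theorem, with variance equal to the sum of its covariances~\cite{billingsley}. It follows that $\varsigma^2$ exists and equals $\lim\mathrm{Var}(t_n)/n$, and that the last integral in Equation~\ref{identity} has mean and variance $O(n)$ uniformly in $\varepsilon$.

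The boundary term in Equation~\ref{identity} has zero mean and bounded variance. The stochastic integral has zero mean and variance $2n\,\E\int_0^{t_1}\gamma P^2Z^2\dd t=2n[\tau\langle\gamma P^2Z^2\rangle+O(\varepsilon)]$, because $\dd t=\dd\theta-\varepsilon\xi\,\dd t/P$. Hence $\bar\tau=\tau+O(T)$ and $\varsigma^2=2T\tau\langle\gamma P^2Z^2\rangle+O(T^{3/2})$. Inserting $\Sigma=\tau\langle\gamma P^2\rangle/T$, we obtain our first result. \emph{For all smooth positive $f$ and $\gamma$, the steady state satisfies, as $T\to0$,}
\begin{equation}
\frac{\tau_{neq}}{\tau}=\eta\,\frac{\Sigma}{2}\,\big[1+O(\sqrt T)\big],\qquad \eta=\frac{1}{\langle\gamma P^2\rangle\langle\gamma P^2Z^2\rangle}.
\label{law}
\end{equation}
No assumption was made on the strength of the damping. The question of Equation~\ref{tur} at low temperature has become the question whether $\eta$ can exceed one.

Dividing Equation~\ref{Z} by $Z$ and averaging removes the derivative of $\ln Z$ and leaves the sum rule $\langle1/(P^2Z)\rangle=\langle\gamma\rangle$. Two applications of the Cauchy--Schwarz inequality then give
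\begin{equation}
\eta^{-1/2}\ge\langle\gamma P^2Z\rangle\ge\frac{\langle\sqrt\gamma\rangle^2}{\langle1/(P^2Z)\rangle}=\frac{\langle\sqrt\gamma\rangle^2}{\langle\gamma\rangle}.
\label{cs}
\end{equation}
The quantity $\langle\gamma P^2Z\rangle$ is the logarithmic response of the period to a rescaling of $\gamma$. The first inequality is therefore the friction-response bound of Vu \emph{et al.}~\cite{vu} (see also Ref.~\cite{lee}). The second is special to one degree of freedom and eliminates the response. If $\sqrt\gamma$ ranges over $[g_1,g_2]$, averaging $(\sqrt\gamma-g_1)(g_2-\sqrt\gamma)\ge0$ gives the Kantorovich-type estimate $\langle\gamma\rangle\le(g_1+g_2)\langle\sqrt\gamma\rangle-g_1g_2\le(g_1+g_2)^2\langle\sqrt\gamma\rangle^2/(4g_1g_2)$. Thus, whatever the force,
\begin{equation}
\eta\le\frac{\langle\gamma\rangle^2}{\langle\sqrt\gamma\rangle^4}\le\frac{(1+\sqrt\kappa)^4}{16\kappa},\qquad\kappa=\frac{\max\gamma}{\min\gamma}.
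\label{contrast}
\end{equation}
For uniform damping this gives $\eta\le1$. Equality in Equation~\ref{cs} then requires $Z$ and $P^2Z$, and so $f$, to be constant. That case is free diffusion, for which $\mathcal N=\Sigma/2$ exactly. In every other case $\eta<1$. For uniform damping and any smooth positive force we therefore have, at all sufficiently low temperatures,
\begin{equation}
\frac{\tau_{neq}}{\bar\tau}\le\frac\Sigma2=\frac{\gamma\mathcal S_0}{2T}.
\label{action}
\end{equation}
This proves the long-time form of the one-dimensional conjecture of Ref.~\cite{fischer} in this regime, and bounds the ratio of the time-scales by the Maupertuis action.

Conversely, let $\gamma(q)$ be any non-constant profile. We choose the orbit and read off the force from Equation~\ref{orbit}. Take $P=c\gamma^{-1/2}$, with $c>0$ so small that $P'+\gamma>0$. Then $f>0$, $Z=c^{-2}$ and $\eta=1$. Now prescribe $Z=c^{-2}e^{\delta h(q)}$ with $h$ smooth and periodic. Equation~\ref{Z} becomes the algebraic equation $\gamma Z-PZ'-P^{-2}=0$ for $P$, whose $P$-derivative at $\delta=0$ is $2P^{-3}\neq0$. For small $\delta$ it has a smooth periodic solution close to $c\gamma^{-1/2}$, and $f$ remains positive. On this orbit $\gamma P^2Z=(1-\delta Ph'/\gamma)^{-1}$, so that
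\begin{equation}
\frac1\eta=\Big\langle\frac{e^{-\delta h}}{1-\delta Ph'/\gamma}\Big\rangle\Big\langle\frac{e^{\delta h}}{1-\delta Ph'/\gamma}\Big\rangle=1+\frac{2\delta}{\tau}\oint\frac{h'}{\gamma}\,\dd q+O(\delta^2).
\label{converse}
\end{equation}
For $h'=\ell^{-1}\oint\gamma^{-1}\dd q-\gamma^{-1}$ the integral equals $-\oint h'^2\dd q<0$. Hence $\eta>1$ for small $\delta>0$, and by Equation~\ref{law} the steady state violates Equation~\ref{tur} at all sufficiently low temperatures. This completes our second result. \emph{The uncertainty relation holds at low temperature for every smooth positive force if and only if the damping is uniform.} Since $\gamma=\Gamma/m$, a variable moment of inertia in a uniform viscous medium is enough to allow a violation.

The violation can be arbitrarily large. Use $s=\int\gamma\,\dd\theta$ as the variable along the orbit, and prescribe smooth positive functions $P(s)$ and $Z(s)$ of period $\Lambda$. If $\partial_sZ<Z$ and $\partial_sP>-P$, then
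\begin{equation}
\gamma=\frac1{P^2(Z-\partial_sZ)},\qquad f=\gamma(P+\partial_sP),\qquad \dd q=\frac{P\,\dd s}{\gamma}
\label{design}
\end{equation}
define a clock with smooth positive $f$ and $\gamma$ that satisfies Equations~\ref{orbit} and~\ref{Z}. Let $\sigma(s)$ be the sawtooth $s \bmod\Lambda$ convolved with a narrow smooth probability density, so that $\partial_s\sigma\le1$. The functions $P=e^{-\sigma(s)/2}$ and $Z=e^{\sigma(s-\delta)/2}$ meet both conditions. Let first the smoothing width and then $\delta>0$ tend to zero. The drop of $Z$ occurs where $P^2\to1$ and contributes $e^{\Lambda/2}-1$ to $\tau=\oint P^2(Z-\partial_sZ)\dd s$, while the rest of the turn contributes $1-e^{-\Lambda/2}$. Therefore
\begin{equation}
\eta=\frac{\tau^2}{\oint P^2\dd s\,\oint P^2Z^2\dd s}\longrightarrow\frac{(e^{\Lambda/2}-e^{-\Lambda/2})^2}{(1-e^{-\Lambda})\,\Lambda}=\frac{e^\Lambda-1}{\Lambda}.
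\label{large}
\end{equation}
\emph{Thus no inequality $\mathcal N\le C\Sigma$ with a universal constant $C$ holds for one degree of freedom, even with smooth positive force and damping.} This clock is braked to a low speed, where thermal noise changes its energy very little. It is then accelerated and spends most of its period in a fast, almost frictionless flight, whose duration is insensitive to that energy.

If $f$ changes sign but a positive periodic orbit $P$ still exists, Equations~\ref{identity} and~\ref{contrast} remain valid. At $\varepsilon=0$ the variance of $\xi$ stays bounded, because $\langle\alpha\rangle=\langle\gamma\rangle>0$. Equation~\ref{identity} then shows that $\eta$ gives the precision of the running state before any trapping, that is, with $T\to0$ taken before $n\to\infty$. In this larger class the constant in Equation~\ref{contrast} is the best possible. To see this, fix $\gamma$ as a function of $\theta/\tau$, set $P=\gamma^{-1/4}$ and let $\tau\to0$. By Equation~\ref{Z}, $Z$ and $\dd Z/\dd\theta$ stay bounded and $\langle\gamma Z\rangle=\langle\sqrt\gamma\rangle$. Hence $Z\to\langle\sqrt\gamma\rangle/\langle\gamma\rangle$ uniformly, and $\eta\to\langle\gamma\rangle^2/\langle\sqrt\gamma\rangle^4$. The second inequality in Equation~\ref{contrast} is approached when $\sqrt\gamma$ approximates a function with the two values $g_1,g_2$ and mean $2g_1g_2/(g_1+g_2)$.

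So far the large precision has come with a large $\Sigma$, and one might still expect some function of $\Sigma$ to bound $\mathcal N$. The following example, which we treat at finite temperature, shows that none does once the damping may vanish on part of the ring. Choose units with $T=1$, and fix $\Sigma>0$ and $u\ge\max(1,\Sigma)$. The ring consists of a ramp of length $a=\Sigma/u\le1$, on which $f=u$ and $\gamma=1$, and a frictionless V-shaped valley of depth $U$, on whose two halves $f=+1$ and $f=-1$. The entropy per turn is $ua=\Sigma$. The particle starts on the ramp. Whenever it enters the valley with momentum $p$, it leaves at the other end with the same momentum after the flight time
\begin{equation}
t_{\rm f}(p)=2\big(\sqrt{p^2+2U}-|p|\big).
\label{flight}
\end{equation}
The ratio $t_{\rm f}(p)/t_{\rm f}(0)$ lies in $(0,1]$ and tends to one as $U\to\infty$. The design combines two known ideas. An undamped element can supply equal time steps at no cost~\cite{pietzonka,proesmans}, and reversals of a strongly driven velocity are exponentially rare~\cite{vu}.

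Delete the flights, and from now on let $s$ and $x$ denote the time and the distance accumulated on the ramps. What remains is exactly free motion, $\dd x=p\,\dd s$ and $\dd p=(u-p)\dd s+\sqrt2\,\dd B$. In its steady state $x$ is uniform modulo $a$, and $p$ has density $\varphi(p-u)$, with $\varphi$ the standard Gaussian. A flight occurs at each crossing of the lattice $a\mathbb Z$. Let $X_s=x_s-x_0$, and let $b(s)$ count the backward crossings. The total number of crossings differs from $X_s/a+2b(s)$ by at most one, so the physical time obeys
\begin{equation}
\frac{t(s)}{t_{\rm f}(0)}=\frac{X_s}{a}+A(s)+O(1),\qquad A(s)=2b(s)+\frac{s}{t_{\rm f}(0)}-\sum_{\text{crossings}}\Big[1-\frac{t_{\rm f}(p)}{t_{\rm f}(0)}\Big].
\label{time}
\end{equation}
Below, $C$ and $c$ denote positive absolute constants.

We first bound the second moment of $b=b(1)$. Write $p^-=\max(-p,0)$. Rice's formulas for the first two factorial moments of the number of crossings~\cite{rice} give $\E b=\E p^-/a\le e^{-u^2/2}/a$ and
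\begin{equation}
\E[b(b-1)]=\frac2a\int_0^1\!\dd s\,(1-s)\sum_j\E\big[p_0^-p_s^-\,\delta(X_s-ja)\big]\le\frac2a\int_0^\infty\!\dd y\,y^2\varphi(u+y)\int_0^1\!\dd s\,G(s,y).
\label{riceeq}
\end{equation}
Here $G(s,y)$ is the density of $X_s$ given $p_0=-y$, summed over the lattice. The inequality uses $2p_0^-p_s^-\le(p_0^-)^2+(p_s^-)^2$ and the reversibility of the process $p$, which exchanges $p_0$ and $p_s$ and preserves $X_s$. Given $p_0=-y$, the variable $X_s$ is Gaussian with mean $\mu=-y(1-e^{-s})+u(s-1+e^{-s})$ and variance $w^2=2\int_0^s(1-e^{-r})^2\dd r\in[s^3/6,2s^3/3]$. Let $d$ be the distance from $\mu$ to the lattice. Comparing all but the two nearest terms of the sum with an integral gives $G\le1/a+C\min(1/w,w/d^2)$. For $s\le s_*=\min\{1,y/(2u),a/(2y)\}$ we have $-a/2\le\mu\le-ys/4$, and so $d\ge ys/4$. Using $w/d^2$ below $s_*$ and $1/w$ above it, we find $\int_0^1G\,\dd s\le1/a+Cy^{-2}+Cs_*^{-1/2}$. Since $\varphi(u+y)\le e^{-u^2/2}\varphi(y)$ and $a\le1\le u$, it follows that
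\begin{equation}
\E b^2\le\frac Ca\Big(\frac1a+\sqrt u\Big)e^{-u^2/2}.
\label{back}
\end{equation}
In particular the number of crossings per unit time is square-integrable. By dominated convergence, $A(1)\to2b$ in $L^2$ as $U\to\infty$.

We next bound the correlations. The unit-time transition operator of $(x\bmod a,p)$ preserves each space of functions $e^{ikx}g(p)$ with $k\in2\pi\mathbb Z/a$, and these spaces are orthogonal in the stationary $L^2$. For $k=0$ it is the Ornstein--Uhlenbeck operator, of norm $e^{-1}$ on centred functions. For $k\ne0$, condition on $p_0$ and $p_1$. Then $X_1$ is Gaussian with a fixed variance $v_1>0$, so the norm is at most $e^{-k^2v_1/2}\le e^{-2\pi^2v_1}$. The operator thus contracts centred functions by an absolute factor smaller than one. The central limit theorem quoted above therefore applies to the centred additive functional $J(s)=A(s)-X_s\,\E A(1)/u$, with a variance per unit time of at most $C\,\E J(1)^2\le C\,\E A(1)^2$.

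At the ramp time $s_n$ of the $n$th tick we have $X_{s_n}=na+O(1)$, and $s_n/n\to a/u$ almost surely. Equation~\ref{time} gives $t_n-n\bar\tau=t_{\rm f}(0)[J(s_n)+O(1)]$ with $\bar\tau=t_{\rm f}(0)[1+(a/u)\E A(1)]$. Evaluating the functional limit theorem at $s_n$ and using Equation~\ref{back}, we obtain $\limsup_{U\to\infty}1/\mathcal N\le C(a/u)\,\E b^2\le C(1+1/\Sigma)e^{-u^2/2}$. Hence, for every sufficiently deep valley,
\begin{equation}
\frac{\tau_{neq}}{\bar\tau}=\mathcal N\ge c\,\min(1,\Sigma)\,e^{u^2/2}.
\label{nobound}
\end{equation}
The drift speed $u$ can be raised at fixed $\Sigma$ by shortening the ramp. Moreover, multiplying lengths and times by a common factor, and dividing $f$ and $\gamma$ by it, changes the period but not $T$, $\Sigma$ or $\mathcal N$. This is our last result. \emph{For any prescribed temperature, mean period and entropy per turn $\Sigma>0$, there are classical clocks with one degree of freedom whose precision is arbitrarily large.} The precision comes from energy that is stored in the motion and is not consumed. The impossibility of a reversible clock, asserted in Refs.~\cite{lucia,source}, therefore has no quantitative form in terms of entropy production alone.

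Finally, we state the limits of these results. Equation~\ref{nobound} concerns the steady state reached from the ramp, and it needs a strictly frictionless valley, whose bound orbits are never populated. Friction in the valley would eventually trap the particle there. The violations in Equations~\ref{converse} and~\ref{large} need no such idealization. Equation~\ref{action} is proved for forces without wells, below a temperature that depends on the force and the damping. Whether uniform damping enforces Equation~\ref{tur} for every one-dimensional potential and at every temperature remains open. Equation~\ref{converse} shows that any proof would have to use the uniformity of the damping as well as the dimension.

\begin{thebibliography}{99}
\bibitem{lucia} U. Lucia and G. Grisolia, Time \& clocks: A thermodynamic approach, Results Phys. \textbf{16}, 102977 (2020).
\bibitem{garcia} V. Garc\'ia-Morales, J. Pellicer, and J. A. Manzanares, Ann. Phys. \textbf{323}, 1844 (2008).
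\bibitem{source} A. Chatterjee and G. Iannacchione, Time and Thermodynamics: Extended Discussion on ``Time \& clocks: A thermodynamic approach'', arXiv:2007.09398 (2020).
\bibitem{erker} P. Erker, M. T. Mitchison, R. Silva, M. P. Woods, N. Brunner, and M. Huber, Phys. Rev. X \textbf{7}, 031022 (2017).
\bibitem{barato} A. C. Barato and U. Seifert, Phys. Rev. Lett. \textbf{114}, 158101 (2015).
\bibitem{gingrich} T. R. Gingrich, J. M. Horowitz, N. Perunov, and J. L. England, Phys. Rev. Lett. \textbf{116}, 120601 (2016).
\bibitem{coherence} D. Santolin and G. Falasco, Phys. Rev. Lett. \textbf{135}, 057101 (2025); R. Nagayama and S. Ito, arXiv:2509.06421 (2025); A. Kolchinsky, Phys. Rev. E \textbf{114}, L012104 (2026).
\bibitem{kinetic} T. Van Vu and Y. Hasegawa, Phys. Rev. E \textbf{100}, 032130 (2019); A. Dechant, arXiv:2202.10696 (2022).
\bibitem{lee} J. S. Lee, J.-M. Park, and H. Park, Phys. Rev. E \textbf{104}, L052102 (2021).
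\bibitem{vu} T. Van Vu, V. T. Vo, R. Bao, and K. Saito, Exact fluctuation-response relations for underdamped Langevin dynamics, arXiv:2608.20013 (2026).
\bibitem{fischer} L. P. Fischer, H.-M. Chun, and U. Seifert, Free diffusion bounds the precision of currents in underdamped dynamics, Phys. Rev. E \textbf{102}, 012120 (2020); see also L. P. Fischer, P. Pietzonka, and U. Seifert, Phys. Rev. E \textbf{97}, 022143 (2018).
\bibitem{pietzonka} P. Pietzonka, Classical pendulum clocks break the thermodynamic uncertainty relation, Phys. Rev. Lett. \textbf{128}, 130606 (2022).
\bibitem{several} A. Gopal, M. Esposito, and N. Freitas, Phys. Rev. B \textbf{109}, 085421 (2024); D. Scheer, J. V\"oller, and F. Hassler, SciPost Phys. \textbf{17}, 140 (2024); E. P. Cital and V. Holubec, Phys. Rev. E \textbf{114}, 024153 (2026).
\bibitem{meier} F. Meier, Y. Minoguchi, S. Sundelin, T. J. G. Apollaro, P. Erker, S. Gasparinetti, and M. Huber, Nat. Phys. \textbf{21}, 1147 (2025).
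\bibitem{izumida} Y. Izumida, Universal thermodynamic law governing stochastic pendulum clocks, arXiv:2609.04957 (2026).
\bibitem{kuramoto} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, 1984).
\bibitem{harris} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI} (Birkh\"auser, 2011), p.~109; for the pairwise overlap condition, M. Hairer, J. C. Mattingly, and M. Scheutzow, Probab. Theory Relat. Fields \textbf{149}, 223 (2011).
\bibitem{billingsley} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed. (Wiley, 1999), Sec.~19, and Sec.~14 for random changes of time.
\bibitem{proesmans} K. Proesmans and C. Van den Broeck, EPL \textbf{119}, 20001 (2017).
\bibitem{rice} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields} (Wiley, 2009), Chap.~3.
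\end{thebibliography}
\end{document}
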